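\documentclass[reqno,10pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dive}{div}
\let\O=\Omega
\def\p{\partial}

\title[Critical points of the Ambrosio-Tortorelli functional]
{A short proof of the convergence of critical points of the Ambrosio-Tortorelli functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babadjian, Millot and Rodiac proved that a limit of critical points of the Ambrosio-Tortorelli functional is stationary for the Mumford-Shah functional, up to the boundary, as soon as the energies converge. We give a short proof of their theorem, in every dimension and under slightly weaker assumptions on the data. It uses no elliptic regularity, no varifolds and no blow-up. The gradient part of the functional is the Dirichlet energy of maps into a negatively curved plane, so that each critical point is a minimizer up to an error which is quadratic in the $L^2$-distance. This gives stationarity for fixed $\e$, together with an $L^2$ bound on the boundary flux. Stationarity of the limit then follows from the $\Gamma$-liminf inequality, applied to the sequence transported by a flow.
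\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^N$, $N\geq1$, be a bounded open set of class $\C^2$ with outward unit normal $\nu_\O$, and let $g\in\C^2(\p\O)$. Given small parameters $0<\eta_\e\ll\e$, the {\it Ambrosio-Tortorelli functional}
\[
AT_\e(u,v):=\int_\O e_\e(u,v)\dd x\,,\qquad
e_\e(u,v):=(\eta_\e+v^2)|\nabla u|^2+\e|\nabla v|^2+\frac{(v-1)^2}{4\e}\,,
\]
acts on the class
\[
\A_g(\O):=\big\{(u,v)\in H^1(\O)\times[H^1(\O)\cap L^\infty(\O)]:\ (u,v)=(g,1)\text{ on }\p\O\big\}\,.
\]
It was designed in \cite{AT90,AT92} to approximate, in the sense of $\Gamma$-convergence, the {\it Mumford-Shah functional}. With a Dirichlet condition, the latter reads
\[
MS(u):=\int_\O|\nabla u|^2\dd x+\HH^{N-1}(\widehat J_u)\,,\qquad
\widehat J_u:=J_u\cup\big(\p\O\cap\{u\neq g\}\big)\,,\qquad u\in SBV^2(\O)\,.
\]
While $\Gamma$-convergence describes the limits of global minimizers, $AT_\e$ is not convex, and numerical schemes are in general only known to produce critical points.

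\begin{definition}
We call $(u,v)\in\A_g(\O)$ a {\it critical point} of $AT_\e$ when
\begin{align}
\int_\O(\eta_\e+v^2)\nabla u\cdot\nabla\phi\dd x&=0
&&\text{for all }\phi\in H^1_0(\O)\,,\label{eq:u}\\
\int_\O\Big[\e\nabla v\cdot\nabla\psi+\Big(\frac{v-1}{4\e}+v|\nabla u|^2\Big)\psi\Big]\dd x&=0
&&\text{for all }\psi\in H^1_0(\O)\cap L^\infty(\O)\,.\label{eq:v}
\end{align}
\end{definition}

Limits of critical points were first studied for $N=1$, by Francfort, Le and Serfaty \cite{FLS} and by Le \cite{Le}. The result in arbitrary dimension, which is our subject, is due to Babadjian, Millot and Rodiac \cite{BMR}. For $N=2$, Babadjian, Rakovsky and Rodiac \cite{BRR} have since shown that its assumption of energy convergence is needed for the phase-field part only. Both \cite{BMR} and \cite{BRR} rest on the smoothness of critical points up to the boundary, and on a varifold attached to the phase field. We show that the theorem of \cite{BMR} requires neither.

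\subsection{Inner variations}

We use the deformations introduced in \cite{BMR}. Fix any extension $G\in\C^2_c(\R^N)$ of $g$. Throughout, functions $u$ are extended by $G$, and functions $v$ by $1$, outside $\O$. If $\{\Phi_t\}_{t\in\R}$ is the flow of a vector field $X\in\C^1_c(\R^N;\R^N)$, we set
\begin{equation}\label{eq:deform}
u^t:=(u-G)\circ\Phi_{-t}+G\,,\qquad v^t:=v\circ\Phi_{-t}\,.
\end{equation}
Since $(u^t,v^t)=(G,1)$ outside $\Phi_t(\O)$, this operation preserves $\A_g(\O)$ whenever $\Phi_t(\O)\subset\O$. We say that $X$ is {\it tangential} if $X\cdot\nu_\O=0$ on $\p\O$. In that case $\Phi_t(\O)=\O$ for all $t$, and the first inner variation of $MS$ at $u\in SBV^2(\O)$ is
\[
\delta MS(u)[X,G]:=\frac{\dd}{\dd t}\Big|_{t=0}MS(u^t)\,.
\]

\subsection{Main result}

The following statement is \cite[Theorem 1.2]{BMR}, except that $\p\O\in\C^{2,1}$ and $g\in\C^{2,\alpha}(\p\O)$ are required there.

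\begin{theorem}\label{thm:main}
Let $\O\subset\R^N$ be a bounded open set of class $\C^2$, let $g\in\C^2(\p\O)$, and for each $\e>0$ let $(u_\e,v_\e)\in\A_g(\O)$ be a critical point of $AT_\e$.
\begin{itemize}
\item[\it (i)] Suppose that
\begin{equation}\label{eq:bound}
E:=\sup_{\e>0}AT_\e(u_\e,v_\e)<\infty\,.
\end{equation}
Then, along a subsequence $\e\to0$, $u_\e$ converges strongly in $L^2(\O)$ to a function $u_*\in SBV^2(\O)\cap L^\infty(\O)$ such that
\[
\dive(\nabla u_*)=0\ \text{ in }\mathscr D'(\O)\qquad\text{and}\qquad\nabla u_*\cdot\nu_\O\in L^2(\p\O)\,.
\]
\item[\it (ii)] Suppose in addition that, along this subsequence,
\begin{equation}\label{eq:conv}
AT_\e(u_\e,v_\e)\to MS(u_*)\,.
\end{equation}
Then $\delta MS(u_*)[X,G]=0$ for every tangential $X\in\C^1_c(\R^N;\R^N)$, that is,
\begin{multline}\label{eq:main}
\int_\O\big(|\nabla u_*|^2\Id-2\nabla u_*\otimes\nabla u_*\big):DX\dd x
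+\int_{\widehat J_{u_*}}\dive^{\widehat J_{u_*}}X\dd\HH^{N-1}\\
=-2\int_{\p\O}(\nabla u_*\cdot\nu_\O)(X\cdot\nabla_\tau g)\dd\HH^{N-1}\,.
\end{multline}
\end{itemize}
\end{theorem}

\begin{remark}
The article \cite{BMR} contains two other theorems: the regularity of critical points, which is there the first step towards Theorem \ref{thm:main}, and a by-product on second inner variations. They are neither used nor reproved here. Our argument uses the convergence of the whole energy, and does not recover the planar refinement of \cite{BRR}.
\end{remark}

\subsection{Ideas of the convergence proof}

There are two difficulties. The first is to show that a critical point is stationary under \eqref{eq:deform}, although $X\cdot\nabla(u-G)$ and $X\cdot\nabla v$ are not a priori admissible in \eqref{eq:u}--\eqref{eq:v}. In \cite{BMR}, critical points are shown for this purpose to be of class $\C^{2,\alpha}(\overline\O)$, by means of the De Giorgi-Nash-Moser theorem, Morrey estimates, a reflection across $\p\O$, and Schauder theory. That proof is already modelled on harmonic maps into a surface of revolution. We observe that the relevant surface, namely $\R^2$ with the metric $(\eta_\e+v^2)\dd u^2+\e\dd v^2$, has {\it negative curvature}. For such targets, the Dirichlet energy is convex along geodesic homotopies, a classical fact going back to Eells and Sampson \cite{ES}, Hartman \cite{H}, and Schoen and Yau \cite{SY}. Consequently, a critical point $U=(u,v)$ satisfies
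\[
AT_\e(U)\leq AT_\e(W)+\Lambda\|W-U\|^2_{L^2(\O)}
\]
for uniformly bounded competitors $W$. The constant $\Lambda$ depends on $\e$. This does no harm, because a flow moves $U$ by $O(t)$ in $L^2$, so that the error is invisible at first order in $t$. Tangential flows give stationarity. The inward normal flow gives a bound on the boundary flux, which replaces the Rellich-Pohozaev type identity of \cite[Proposition 4.2]{BMR}.

The second difficulty is to let $\e\to0$. In \cite{BMR}, the limit of $\e\nabla v_\e\otimes\nabla v_\e$ is identified through equipartition of energy, varifolds, and blow-ups at interior and boundary points. We never identify this limit. Stationarity means that $AT_\e(u_\e^t,v_\e^t)=AT_\e(u_\e,v_\e)+o(t)$, and a change of variables shows that the remainder is uniform in $\e$. The $\Gamma$-liminf inequality and \eqref{eq:conv} then give $MS(u_*^t)\leq MS(u_*)+o(t)$ for both signs of $t$, which is the conclusion. Differentiating a limiting inequality at a point of equality is a known device in other settings; see Berman and Boucksom \cite{BB} for its use in equidistribution problems, and Giacomini and Ponsiglione \cite{GP} for a related derivation of the convergence of stresses from $\Gamma$-convergence.

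\medskip

Section \ref{sec:prelim} states the classical results on which we rely. The minimality property is established in Section \ref{sec:min}. Part {\it (i)} of Theorem \ref{thm:main} is proved in Section \ref{sec:comp}, and part {\it (ii)} in Section \ref{sec:conv}. The appendix contains the changes of variables.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}

Only small values of $\e$ matter, and we assume that $\eta_\e\leq1$. We write $AT_\e(u,v;D):=\int_De_\e(u,v)\dd x$. Our notation for $SBV$ functions is that of \cite{AFP}, and $SBV^2(\O)$ consists of those $u\in SBV(\O)$ whose approximate gradient $\nabla u$ is square integrable and whose jump set $J_u$ has finite $\HH^{N-1}$ measure. On a countably $\HH^{N-1}$-rectifiable set $\Gamma$ with approximate unit normal $\nu$, we set $\dive^\Gamma X:=(\Id-\nu\otimes\nu):DX$. The tangential gradient on $\p\O$ is denoted by $\nabla_\tau$. If $\sigma\in L^2(\O;\R^N)$ is divergence free, its normal trace in $H^{-\frac12}(\p\O)$ is defined by $\langle\sigma\cdot\nu_\O,\varphi\rangle:=\int_\O\sigma\cdot\nabla\varphi\dd x$ for $\varphi\in H^1(\O)$.

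\subsection{The lower bound inequality}

Like \cite{BMR}, we take for granted the liminf half of the theorem of Ambrosio and Tortorelli \cite{AT92} (see also \cite{Br}). It concerns arbitrary sequences of bounded energy.

\begin{theorem}[Ambrosio-Tortorelli]\label{thm:AT}
Let $D\subset\R^N$ be a bounded Lipschitz open set. Along a sequence $\e\to0$, let $(u_\e,v_\e)\in[H^1(D)]^2$ satisfy $0\leq v_\e\leq1$, $\sup_\e AT_\e(u_\e,v_\e;D)<\infty$, and $u_\e\to u$ in $L^2(D)$ with $u\in L^\infty(D)$. Then $u\in SBV^2(D)$ and
\[
\int_D|\nabla u|^2\dd x+\HH^{N-1}(J_u)\leq\liminf_{\e\to0}AT_\e(u_\e,v_\e;D)\,.
\]
\end{theorem}

If these assumptions hold with $D=\O$ and $(u_\e,v_\e)\in\A_g(\O)$, then
\begin{equation}\label{eq:liminf}
MS(u)\leq\liminf_{\e\to0}AT_\e(u_\e,v_\e)\,.
\end{equation}
To see this, apply the theorem to the extended functions in a ball $B\supset\overline\O$. The jump set of the extension of $u$ is $\widehat J_u$ up to an $\HH^{N-1}$-null set, and the term $\int_{B\setminus\O}|\nabla G|^2\dd x$ cancels from both sides.

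\subsection{Surfaces of nonpositive curvature}\label{sec:geom}

Let $h$ be a smooth complete Riemannian metric on $\R^2$ with Gauss curvature $K\leq0$. We need two textbook facts, see \cite[Chapters 5 and 7]{dC}.

First, by the Cartan-Hadamard theorem, each exponential map $\exp_p$ is a diffeomorphism onto $\R^2$. By the inverse function theorem, $(p,\xi)\mapsto(p,\exp_p\xi)$ is then a diffeomorphism as well. Hence the geodesic from $p$ to $q$,
\[
\gamma(s,p,q):=\exp_p\big(s\exp_p^{-1}q\big)\,,\qquad s\in[0,1]\,,
\]
is a smooth function of $(s,p,q)$, and $\gamma(s,p,p)=p$.

Second, for $a,b\in\R^2$, the field $Y(s):=\frac{\dd}{\dd r}\big|_{r=0}\gamma(s,p+ra,q+rb)$ comes from a family of geodesics, and so it solves the Jacobi equation. Denoting by $Y'$ its covariant derivative, we thus have
\begin{equation}\label{eq:jacobi}
\frac{\dd^2}{\dd s^2}|Y|_h^2=2|Y'|_h^2-2K\big(|Y|_h^2\,|\p_s\gamma|_h^2-\langle Y,\p_s\gamma\rangle_h^2\big)\geq0\,.
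\end{equation}

\subsection{Expansions along a flow}

For $(u,v)\in\A_g(\O)$ and $X\in\C^1_c(\R^N;\R^N)$, not necessarily tangential, we set
\begin{multline*}
L_\e(u,v)[X]:=\int_\O\big[e_\e(u,v)\Id-2(\eta_\e+v^2)\nabla u\otimes\nabla u-2\e\nabla v\otimes\nabla v\big]:DX\dd x\\
+2\int_\O(\eta_\e+v^2)\nabla u\cdot\nabla(X\cdot\nabla G)\dd x\,.
\end{multline*}
If $0\leq v\leq1$, then $(\eta_\e+v^2)|\nabla u|\leq2+e_\e(u,v)$, whence
\begin{equation}\label{eq:Lbound}
|L_\e(u,v)[X]|\leq C(\O,G,X)\big(1+AT_\e(u,v)\big)\,.
\end{equation}
The next two lemmas are proved in the appendix. They do not involve \eqref{eq:u}--\eqref{eq:v}.

\begin{lemma}\label{lem:expAT}
Let $X\in\C^1_c(\R^N;\R^N)$, $\varphi\in\C^1_c(\R^N)$, and let $(u,v)\in\A_g(\O)$ with $0\leq v\leq1$. Then $\|(u^t,v^t)-(u,v)\|_{L^2(\O)}=O(t)$ as $t\to0$, and
\begin{multline*}
AT_\e\big(u^t+t\varphi,v^t;\Phi_t(\O)\big)=AT_\e(u,v)+tL_\e(u,v)[X]\\
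+2t\int_\O(\eta_\e+v^2)\nabla u\cdot\nabla\varphi\dd x+r(t)\,,
\end{multline*}
where $|r(t)|\leq|t|\,\omega(t)\big(1+AT_\e(u,v)\big)$ for $|t|\leq1$. The function $\omega$ depends only on $\O$, $G$, $X$, $\varphi$, and $\omega(t)\to0$ as $t\to0$.
\end{lemma}

\begin{lemma}\label{lem:expMS}
If $u\in SBV^2(\O)$ and $X$ is tangential, then $t\mapsto MS(u^t)$ is differentiable at $0$, and
\begin{multline*}
\delta MS(u)[X,G]=\int_\O\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big):DX\dd x\\
+\int_{\widehat J_u}\dive^{\widehat J_u}X\dd\HH^{N-1}+2\int_\O\nabla u\cdot\nabla(X\cdot\nabla G)\dd x\,.
\end{multline*}
\end{lemma}

\section{A minimality property for critical points of the Ambrosio-Tortorelli energy}\label{sec:min}

Throughout this section $\e$ is fixed. We begin with the usual truncation argument.

\begin{lemma}[Maximum principle]\label{lem:max}
A critical point $(u,v)$ of $AT_\e$ satisfies $0\leq v\leq1$ and $|u|\leq m:=\|g\|_{L^\infty(\p\O)}$ a.e.\ in $\O$.
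\end{lemma}

\begin{proof}
With $\psi=(v-1)^+$, the integrand in \eqref{eq:v} is nonnegative, and it is positive on $\{v>1\}$. With $\psi=\min(v,0)$, it is nonnegative, and positive on $\{v<0\}$. Both sets are therefore negligible. Taking $\phi=(\pm u-m)^+\in H^1_0(\O)$ in \eqref{eq:u} gives $\nabla\phi=0$, hence $\phi=0$.
\end{proof}

The next proposition is our substitute for regularity theory.

\begin{proposition}\label{prop:min}
Let $U=(u,v)$ be a critical point of $AT_\e$, and let $R\geq\|U\|_{L^\infty(\O)}$. There is a constant $\Lambda=\Lambda(\e,\eta_\e,R)$ such that
\begin{equation}\label{eq:min}
AT_\e(U)\leq AT_\e(W)+\Lambda\|W-U\|^2_{L^2(\O)}
\end{equation}
for every $W\in\A_g(\O)$ with $\|W\|_{L^\infty(\O)}\leq R$.
\end{proposition}

\begin{proof}
{\it Step 1: the target surface.} On $\R^2$, consider the metric and the potential
\[
h:=f(z_2)^2\dd z_1^2+\e\dd z_2^2\,,\quad\text{where }f(z_2):=\sqrt{\eta_\e+z_2^2}\,,\qquad P(z):=\frac{(z_2-1)^2}{4\e}\,.
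\]
The metric is complete, since it dominates a positive multiple of the Euclidean one. The formula for the curvature of a warped product gives
\[
K=-\frac{f''}{\e f}=-\frac{\eta_\e}{\e(\eta_\e+z_2^2)^2}<0\,,
\]
so that Section \ref{sec:geom} applies. The smooth map $\p_s\gamma$ vanishes for $p=q$. Thus $|\p_s\gamma|\leq C|p-q|$ for $s\in[0,1]$ and $|p|,|q|\leq R$, and the geodesic equation $\p_s^2\gamma^k=-\sum_{i,j}\Gamma^k_{ij}(\gamma)\p_s\gamma^i\p_s\gamma^j$ yields $|\p_s^2\gamma|\leq C|p-q|^2$. For the same $s,p,q$ and some $\Lambda=\Lambda(\e,\eta_\e,R)$, it follows that
\begin{equation}\label{eq:pot}
\p_s^2\big[P(\gamma)\big]=D^2P(\gamma)\p_s\gamma\cdot\p_s\gamma+\nabla P(\gamma)\cdot\p_s^2\gamma\geq-2\Lambda|p-q|^2\,.
\end{equation}

\noindent{\it Step 2: the geodesic homotopy.} Set $U_s:=\gamma(s,U,W)$, so that $U_0=U$ and $U_1=W$. As $\gamma$ is smooth and $U$, $W$ are bounded, the chain rule shows that $U_s\in[H^1(\O)\cap L^\infty(\O)]^2$, with
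\[
\p_iU_s(x)=Y_i(s,x):=\frac{\dd}{\dd r}\Big|_{r=0}\gamma\big(s,U(x)+r\p_iU(x),W(x)+r\p_iW(x)\big)\,.
\]
By the choice of $h$ and $P$,
\begin{equation}\label{eq:geomenergy}
AT_\e(U_s)=\int_\O\Big(\sum_{i=1}^N|Y_i(s,x)|^2_{h(U_s(x))}+P(U_s(x))\Big)\dd x\,.
\end{equation}
Applying \eqref{eq:jacobi} and \eqref{eq:pot} for a.e.\ fixed $x$, we find that
\[
F(s):=AT_\e(U_s)+\Lambda s^2\|W-U\|^2_{L^2(\O)}
\]
is convex on $[0,1]$.

The initial velocity $(\phi,\psi):=\p_s\gamma(0,U,W)$ belongs to $[H^1_0(\O)\cap L^\infty(\O)]^2$, because $U=W$ on $\p\O$, and $\p_i(\phi,\psi)=\p_sY_i(0,\cdot)$. The $s$-derivative of the integrand in \eqref{eq:geomenergy} is bounded by $C(1+|\nabla U|^2+|\nabla W|^2)$, so we may differentiate under the integral sign. This shows that $F'(0)$ is twice the sum of the left-hand sides of \eqref{eq:u} and \eqref{eq:v}. Hence $F'(0)=0$, and convexity gives $F(0)\leq F(1)$, which is \eqref{eq:min}.
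\end{proof}

\section{Compactness results}\label{sec:comp}

We now compare a critical point with its deformations, first along a tangential field and then along the inward normal. The constant $\Lambda$ disappears in the process.

\begin{proposition}\label{prop:stat}
Let $(u,v)$ be a critical point of $AT_\e$. Then
\begin{equation}\label{eq:stat}
L_\e(u,v)[X]=0\quad\text{for every tangential }X\in\C^1_c(\R^N;\R^N)\,.
\end{equation}
Moreover, there is a constant $C$, depending only on $\O$ and $G$, such that
\begin{equation}\label{eq:flux}
\Big(\int_\O(\eta_\e+v^2)\nabla u\cdot\nabla\varphi\dd x\Big)^2\leq C\big(1+AT_\e(u,v)\big)\int_{\p\O}\varphi^2\dd\HH^{N-1}
\end{equation}
for all $\varphi\in\C^1_c(\R^N)$.
\end{proposition}

\begin{proof}
{\it Step 1: proof of \eqref{eq:stat}.} The pairs $(u^t,v^t)$ belong to $\A_g(\O)$, and they are uniformly bounded by Lemma \ref{lem:max}. Proposition \ref{prop:min} and Lemma \ref{lem:expAT}, with $\varphi=0$, give
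\[
0\leq AT_\e(u^t,v^t)-AT_\e(u,v)+O(t^2)=tL_\e(u,v)[X]+o(t)\,.
\]
As $t$ can have either sign, \eqref{eq:stat} follows.
\vskip3pt

\noindent{\it Step 2: proof of \eqref{eq:flux}.} Let $d$ be the signed distance to $\p\O$, positive in $\O$. For some $\delta>0$, it is of class $\C^2$ with $|\nabla d|=1$ in $\{|d|<2\delta\}$, and $\nabla d=-\nu_\O$ on $\p\O$ (see \cite[Section 14.6]{GT}). Take $X:=\chi(d)\nabla d$, where $\chi\in\C^\infty_c(-2\delta,2\delta)$ equals $1$ on $[-\delta,\delta]$. The function $t\mapsto d(\Phi_t(x))$ solves $y'=\chi(y)$, so that
\[
\Phi_t(\O)=\{d>t\}\quad\text{for }0<t<\delta\,.
\]
For such $t$, consider the competitor
\[
W_t:=\big(u^t+\min(d,t)\,\varphi\,,\,v^t\big)\in\A_g(\O)\,.
\]
It is bounded in $\O$ uniformly in $t$, and $\|W_t-(u,v)\|_{L^2(\O)}=O(t)$. In $\Phi_t(\O)$ it equals $(u^t+t\varphi,v^t)$, whose energy is given by Lemma \ref{lem:expAT}. In the remaining strip $S_t:=\{0<d<t\}$ it equals $(G+d\varphi,1)$, and the coarea formula gives
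\[
AT_\e(W_t;S_t)=(1+\eta_\e)\int_{S_t}|\nabla(G+d\varphi)|^2\dd x
=t(1+\eta_\e)\int_{\p\O}|\nabla G-\varphi\nu_\O|^2\dd\HH^{N-1}+o(t)\,.
\]
We insert $W_t$ in \eqref{eq:min}, divide by $t$, and let $t\to0^+$. With $I:=\int_\O(\eta_\e+v^2)\nabla u\cdot\nabla\varphi\dd x$, we obtain
\begin{align*}
0&\leq L_\e(u,v)[X]+2I+(1+\eta_\e)\int_{\p\O}|\nabla G-\varphi\nu_\O|^2\dd\HH^{N-1}\\
&\leq C\big(1+AT_\e(u,v)\big)+2I+4\int_{\p\O}\varphi^2\dd\HH^{N-1}\,.
\end{align*}
Here $C=C(\O,G)$, by \eqref{eq:Lbound} and because $X$ depends only on $\O$. When $\varphi$ is replaced by $\lambda\varphi$, the last line becomes a polynomial of degree at most two in $\lambda$ which is nonnegative on $\R$. Its discriminant is nonpositive, and this is \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
{\it Step 1: compactness.} This step is standard. By Lemma \ref{lem:max} and Young's inequality, the functions $z_\e:=u_\e v_\e(2-v_\e)$ satisfy $|z_\e|\leq m$ and
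\[
|\nabla z_\e|\leq2v_\e|\nabla u_\e|+2m(1-v_\e)|\nabla v_\e|\leq1+(1+2m)\,e_\e(u_\e,v_\e)\,.
\]
They are thus bounded in $W^{1,1}(\O)$, and a subsequence converges in $L^1(\O)$ to some $u_*$ with $|u_*|\leq m$. Next, $\|1-v_\e\|_{L^2(\O)}^2\leq4\e E$ and $|u_\e-z_\e|\leq m(1-v_\e)^2$. Therefore $u_\e\to u_*$ in $L^1(\O)$, and also in $L^2(\O)$ since $|u_\e|\leq m$. By Theorem \ref{thm:AT}, $u_*\in SBV^2(\O)$.
\vskip3pt

\noindent{\it Step 2: convergence of the flux.} Fix $\varphi\in\C^1_c(\R^N)$. We claim that
\begin{equation}\label{eq:weak}
I_\e:=\int_\O(\eta_\e+v_\e^2)\nabla u_\e\cdot\nabla\varphi\dd x\ \longrightarrow\ I_*:=\int_\O\nabla u_*\cdot\nabla\varphi\dd x\,.
\end{equation}
The numbers $I_\e$ are bounded, and for $\lambda>0$,
\[
AT_\e(u_\e+\lambda\varphi,v_\e;\O)\leq E+2\lambda I_\e+\lambda^2(1+\eta_\e)\int_\O|\nabla\varphi|^2\dd x\,.
\]
Theorem \ref{thm:AT}, applied to $(u_\e+\lambda\varphi,v_\e)$ in $D=\O$, gives
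\[
\int_\O|\nabla u_*+\lambda\nabla\varphi|^2\dd x\leq E+2\lambda\liminf_{\e\to0}I_\e+\lambda^2\int_\O|\nabla\varphi|^2\dd x\,.
\]
The terms in $\lambda^2$ cancel. Dividing by $2\lambda$ and letting $\lambda\to\infty$, we get $I_*\leq\liminf_\e I_\e$. The same inequality for $-\varphi$ completes the proof of \eqref{eq:weak}.
\vskip3pt

\noindent{\it Step 3: conclusion.} By \eqref{eq:flux} and \eqref{eq:weak},
\[
\Big|\int_\O\nabla u_*\cdot\nabla\varphi\dd x\Big|\leq\sqrt{C(1+E)}\,\|\varphi\|_{L^2(\p\O)}\quad\text{for all }\varphi\in\C^1_c(\R^N)\,,
\]
and by density for all $\varphi\in H^1(\O)$. Taking $\varphi\in\C^\infty_c(\O)$ shows that $\dive(\nabla u_*)=0$. The inequality then says that the normal trace of $\nabla u_*$ is continuous for the norm of $L^2(\p\O)$. By the Riesz representation theorem it belongs to $L^2(\p\O)$, and
\begin{equation}\label{eq:green}
\int_\O\nabla u_*\cdot\nabla\varphi\dd x=\int_{\p\O}(\nabla u_*\cdot\nu_\O)\,\varphi\dd\HH^{N-1}
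\end{equation}
for all $\varphi\in H^1(\O)$.
\end{proof}

\section{Convergence of critical points}\label{sec:conv}

So far we have let $t\to0$ with $\e$ fixed. Since the function $\omega$ in Lemma \ref{lem:expAT} does not depend on $\e$, we can now take the two limits in the opposite order.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $X$ be tangential, and fix $t\in[-1,1]$. By \eqref{eq:stat} and Lemma \ref{lem:expAT} with $\varphi=0$,
\[
AT_\e(u_\e^t,v_\e^t)\leq AT_\e(u_\e,v_\e)+(1+E)\,|t|\,\omega(t)\,.
\]
The pairs $(u_\e^t,v_\e^t)$ belong to $\A_g(\O)$, $0\leq v_\e^t\leq1$, and $u_\e^t$ converges in $L^2(\O)$ to the bounded function $u_*^t$. Hence \eqref{eq:liminf} applies to them, and together with \eqref{eq:conv} it gives
\[
MS(u_*^t)\leq MS(u_*)+(1+E)\,|t|\,\omega(t)\,.
\]
The left-hand side is differentiable at $t=0$ by Lemma \ref{lem:expMS}. Letting $t\to0^+$ and $t\to0^-$ in the difference quotient, we conclude that $\delta MS(u_*)[X,G]=0$.

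Finally, $X\cdot\nabla G=X\cdot\nabla_\tau g$ on $\p\O$. Identity \eqref{eq:main} therefore follows from Lemma \ref{lem:expMS} and from \eqref{eq:green} with $\varphi=X\cdot\nabla G$.
\end{proof}

\appendix
\section{First variations}

The computations below are classical, and the resulting first variations also appear in the appendix of \cite{BMR}. We carry them out in order to keep track of the remainder.

Let $X\in\C^1_c(\R^N;\R^N)$ and $\varphi\in\C^1_c(\R^N)$. Set $M_t:=(D\Phi_t)^{-T}$, $j_t:=\det D\Phi_t$, and
\[
k_t:=G\circ\Phi_t-G+t\,\varphi\circ\Phi_t=\int_0^t(X\cdot\nabla G)\circ\Phi_s\dd s+t\,\varphi\circ\Phi_t\,.
\]
We have $\p_tD\Phi_t=DX(\Phi_t)D\Phi_t$, and the maps $DX$, $\nabla(X\cdot\nabla G)$ and $\nabla\varphi$ are uniformly continuous. Hence, uniformly in $\R^N$,
\begin{equation}\label{eq:taylor}
\begin{gathered}
M_t=\Id-t(DX)^T+o(t)\,,\qquad j_t=1+t\dive X+o(t)\,,\\
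\nabla k_t=t\nabla(X\cdot\nabla G+\varphi)+o(t)\,.
\end{gathered}
\end{equation}
For $\xi\in\R^N$, put $Q(\xi):=(|\xi|^2\Id-2\xi\otimes\xi):DX$. It follows from \eqref{eq:taylor} that
\begin{align}
|M_t\xi|^2j_t&=|\xi|^2+tQ(\xi)+o(t)|\xi|^2\,,\label{eq:quad1}\\
|M_t(\xi+\nabla k_t)|^2j_t&=|\xi|^2+tQ(\xi)+2t\,\xi\cdot\nabla(X\cdot\nabla G+\varphi)+o(t)(1+|\xi|^2)\,,\label{eq:quad2}
\end{align}
where each $o(t)$ is uniform in $(x,\xi)$ and is controlled by $X$, $G$ and $\varphi$ alone.

\begin{proof}[Proof of Lemma \ref{lem:expAT}]
For $w\in\C^\infty_c(\R^N)$, we have $w\circ\Phi_{-t}-w=-\int_0^t(X\cdot\nabla w)\circ\Phi_{-s}\dd s$. Thus $\|w\circ\Phi_{-t}-w\|_{L^2(\R^N)}\leq C|t|\,\|\nabla w\|_{L^2(\R^N)}$ for $|t|\leq1$. By density, this holds for all $w\in H^1(\R^N)$, and the choices $w=u-G$ and $w=v-1$ prove the first assertion.

Next, $(u^t+t\varphi)\circ\Phi_t=u+k_t$ and $v^t\circ\Phi_t=v$. Changing variables by $\Phi_t$, we find
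\[
AT_\e\big(u^t+t\varphi,v^t;\Phi_t(\O)\big)
=\int_\O\Big[(\eta_\e+v^2)|M_t(\nabla u+\nabla k_t)|^2+\e|M_t\nabla v|^2+\frac{(v-1)^2}{4\e}\Big]j_t\dd x\,.
\]
We expand the three terms by \eqref{eq:quad2}, \eqref{eq:quad1} and \eqref{eq:taylor} respectively. The terms of order zero and one are those of the statement. Since $\eta_\e+v^2\leq2$, the remainder is pointwise at most $o(t)\big(2+e_\e(u,v)\big)$, with $o(t)$ independent of $\e$, $u$ and $v$. Integration over $\O$ gives the bound on $r(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expMS}]
Take $\varphi=0$. Since $\Phi_t$ is a $\C^1$-diffeomorphism preserving $\O$ and $\p\O$, and $u^t-G=(u-G)\circ\Phi_{-t}$, we have $u^t\in SBV^2(\O)$ and $\widehat J_{u^t}=\Phi_t(\widehat J_u)$ up to an $\HH^{N-1}$-null set. Let $\nu$ be the approximate unit normal to $\widehat J_u$. The chain rule for approximate gradients and the area formula \cite[Theorem 2.91]{AFP} give
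\[
MS(u^t)=\int_\O|M_t(\nabla u+\nabla k_t)|^2j_t\dd x+\int_{\widehat J_u}|M_t\nu|\,j_t\dd\HH^{N-1}\,.
\]
The first integral is expanded by \eqref{eq:quad2}. In the second one, \eqref{eq:taylor} gives $|M_t\nu|\,j_t=1+t\,(\Id-\nu\otimes\nu):DX+o(t)$ uniformly, and the formula follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara.
{\it Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{AT90} L.~Ambrosio and V.~M. Tortorelli.
Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence.
{\it Comm. Pure Appl. Math.}, 43:999--1036, 1990.

\bibitem{AT92} L.~Ambrosio and V.~M. Tortorelli.
On the approximation of free discontinuity problems.
{\it Boll. Un. Mat. Ital. B (7)}, 6:105--123, 1992.

\bibitem{BMR} J.-F. Babadjian, V.~Millot, and R.~Rodiac.
On the convergence of critical points of the Ambrosio-Tortorelli functional.
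{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 41:1367--1417, 2024. arXiv:2210.03533.

\bibitem{BRR} J.-F. Babadjian, M.~Rakovsky, and R.~Rodiac.
Critical points of the two-dimensional Ambrosio-Tortorelli functional with convergence of the phase-field energy.
Preprint, arXiv:2601.10875, 2026.

\bibitem{BB} R.~Berman and S.~Boucksom.
Growth of balls of holomorphic sections and energy at equilibrium.
{\it Invent. Math.}, 181:337--394, 2010.

\bibitem{Br} A.~Braides.
{\it Approximation of free-discontinuity problems}. Lecture Notes in Mathematics 1694, Springer, 1998.

\bibitem{dC} M.~P. do~Carmo.
{\it Riemannian geometry}. Birkh\"auser, 1992.

\bibitem{ES} J.~Eells and J.~H. Sampson.
Harmonic mappings of Riemannian manifolds.
{\it Amer. J. Math.}, 86:109--160, 1964.

\bibitem{FLS} G.~A. Francfort, N.~Q. Le, and S.~Serfaty.
Critical points of Ambrosio-Tortorelli converge to critical points of Mumford-Shah in the one-dimensional Dirichlet case.
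{\it ESAIM Control Optim. Calc. Var.}, 15:576--598, 2009.

\bibitem{GP} A.~Giacomini and M.~Ponsiglione.
A $\Gamma$-convergence approach to stability of unilateral minimality properties in fracture mechanics and applications.
{\it Arch. Ration. Mech. Anal.}, 180:399--447, 2006.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger.
{\it Elliptic partial differential equations of second order}. Springer, second edition, 1983.

\bibitem{H} P.~Hartman.
On homotopic harmonic maps.
{\it Canad. J. Math.}, 19:673--687, 1967.

\bibitem{Le} N.~Q. Le.
Convergence results for critical points of the one-dimensional Ambrosio-Tortorelli functional with fidelity term.
{\it Adv. Differential Equations}, 15:255--282, 2010.

\bibitem{SY} R.~Schoen and S.-T. Yau.
Compact group actions and the topology of manifolds with nonpositive curvature.
{\it Topology}, 18:361--380, 1979.

\end{thebibliography}

\end{document}
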